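\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\II}{\mathrm{II}}
\newcommand{\sd}{\mathsf d}
\newcommand{\sD}{\mathsf D}
\newcommand{\sM}{\mathsf M}
\newcommand{\sS}{\mathsf S}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
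\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp interface limit of the phase-field Willmore flow]{Sharp interface limit of the phase-field Willmore flow with volume and area constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimensions two and three, the phase-field Willmore flow with prescribed volume and area is shown to converge to the corresponding geometric flow, as long as the latter is smooth and embedded. The initial data are only required to converge together with their area and their bending energy. The zero level sets and the Lagrange multipliers converge too, and the usual initial profile gives the optimal rate in $L^1$. The estimates also hold when one or both constraints are removed. The proof uses a relative energy and no asymptotic expansion. Its main step is a bound, uniform in the thickness of the interface, on the full curvature of the transition layer in terms of the diffuse mean curvature.
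\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A vesicle is a closed lipid membrane, thin enough to be identified with the boundary $\Sigma=\partial D$ of a bounded open set $D\subset\RR^n$, where $n=3$, or $n=2$ in planar models. In Helfrich's theory \cite{He73} without spontaneous curvature, its elastic energy is, up to a topological term, the Willmore energy
$$
\cW(\Sigma):=\frac12\int_\Sigma \cH^2\,,
$$
and both the area $|\Sigma|$ and the volume $|D|$ are prescribed. Here $\cH$ is the sum of the principal curvatures, positive for a ball. The associated gradient flow reads
\begin{equation}\label{i1}
\cV=-\cG+\ell+m\,\cH\,,\qquad |D(t)|=|D(0)|\,,\qquad |\Sigma(t)|=|\Sigma(0)|\,,
\end{equation}
where $\cV$ is the outward normal velocity, $\ell(t)$ and $m(t)$ are Lagrange multipliers, and $\cG:=-\Delta_\Sigma\cH-|\II|^2\cH+\cH^3/2$ is the $L^2$-gradient of $\cW$, with $\II$ the second fundamental form.

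In computations, the membrane is often replaced by a layer of thickness $\eps$ across which an order parameter goes from $-1$ to $1$, see \cite{BMO15,DLW04}. Let $\Omega\subset\RR^n$ be a smooth bounded domain, let $H^2_N(\Omega)$ be the space of $H^2$-functions with vanishing normal derivative, and let $W(r):=(1-r^2)^2/2$. For $u\in H^2_N(\Omega)$ we put
$$
e_\eps:=\frac\eps2|\nabla u|^2+\frac{W(u)}{\eps}\,,\qquad \mu:=-\eps\Delta u+\frac{W'(u)}{\eps}\,,\qquad L:=-\Delta+\frac{W''(u)}{\eps^2}\,,
$$
$$
F_\eps[u]:=\int_\Omega e_\eps\,,\qquad E_\eps[u]:=\frac1{2\eps}\int_\Omega\mu^2\,.
$$
With $\sigma:=4/3$, the functional $F_\eps$ approximates $\sigma|\Sigma|$ \cite{MM77}, and $F_\eps+E_\eps$ $\Gamma$-converges at smooth sets to $\sigma(|\Sigma|+\cW(\Sigma))$ \cite{RS06}. The phase-field counterpart of \eqref{i1} is
\begin{align}
\eps\,\partial_t v&=-L\mu+A+B\,\mu\quad\text{ in }(0,T)\times\Omega\,,\qquad v(0)=v_0\,,\label{pf1}\\
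\int_\Omega v(t)&=\int_\Omega v_0\,,\qquad F_\eps[v(t)]=F_\eps[v_0]\,,\qquad t\in[0,T]\,,\label{pf2}
\end{align}
where $\mu$ and $L$ are computed with $u=v(t)$. A solution is understood to satisfy
\begin{equation}\label{pf3}
\begin{gathered}
v\in H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;H^2_N(\Omega))\,,\\
\mu\in L^2(0,T;H^2_N(\Omega))\,,\qquad A,B\in L^2(0,T)\,.
\end{gathered}
\end{equation}

Colli and Lauren\c cot proved that \eqref{pf1}--\eqref{pf3} is well-posed for fixed $\eps$ when $F_\eps[v_0]$ is not a critical value of $F_\eps$ under the volume constraint \cite{CL12}, having treated the volume constraint alone in \cite{CL11}. They pointed out that the limit $\eps\to0$ of the evolution was only understood formally \cite{LM00,Wa08}. The first proof of convergence is due to Fei and Liu \cite{FL21}. It concerns the flow without constraints, with clamped boundary conditions, and initial data within $O(\eps^{7/2})$ in $L^2$ of a matched asymptotic expansion of order at least ten. A volume-preserving flow is treated by Chen \cite{Ch24}, again by matched expansions and for specially prepared data. To our knowledge, no convergence result is available with the area constraint. Even without constraints, none seems to be available under assumptions on the energy of the initial data alone.

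The purpose of this paper is to settle both questions. Throughout, $n\in\{2,3\}$ and $\Sigma(t)=\partial D(t)$, $t\in[0,T]$, is a smooth embedded solution to \eqref{i1} with $\overline{D(t)}\subset\Omega'$ for some open set $\Omega'\Subset\Omega$. We assume that
\begin{equation}\label{a0}
\cH\text{ is not constant on }\Sigma(t)\,,\qquad t\in[0,T]\,.
\end{equation}
This is the condition under which $\ell$ and $m$ are determined. If $\Sigma(0)$ is connected, it only excludes the round sphere, by Alexandrov's theorem and the isoperimetric inequality. We set $\chi(t):=1$ in $D(t)$ and $\chi(t):=-1$ elsewhere.

\begin{theorem}\label{th:1}
Let $v_{0,\eps}\in H^2_N(\Omega)$ be any family such that, as $\eps\to0$,
\begin{equation}\label{a1}
v_{0,\eps}\to\chi(0)\text{ in }L^1(\Omega)\,,\quad F_\eps[v_{0,\eps}]\to\sigma|\Sigma(0)|\,,\quad E_\eps[v_{0,\eps}]\to\sigma\cW(\Sigma(0))\,.
\end{equation}
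For small $\eps$, the problem \eqref{pf1}--\eqref{pf3} with initial condition $v_{0,\eps}$ has a unique solution $(v_\eps,A_\eps,B_\eps)$. Uniformly in $t\in[0,T]$,
$$
v_\eps(t)\to\chi(t)\text{ in }L^1(\Omega)\,,\qquad E_\eps[v_\eps(t)]\to\sigma\cW(\Sigma(t))\,,
$$
and $\{v_\eps(t)=0\}\cap\Omega'\to\Sigma(t)$ in the Hausdorff distance $\dist_H$. Moreover, $A_\eps\to\sigma\ell/2$ and $B_\eps\to m$ in $L^2(0,T)$.
\end{theorem}

Thus every recovery sequence for the static problem is an admissible initial condition. No rate is assumed in \eqref{a1}, and the level sets of $v_{0,\eps}$ need not be graphs over $\Sigma(0)$.

Theorem~\ref{th:1} follows from a stability estimate, which requires some notation. Put $\cU_k:=\{x:\dist(x,\Sigma(t))<kr_0\}$. Here $r_0\in(0,1/10)$ is so small that, for all $t$, we have $\overline{\cU_5}\subset\Omega'$ and the signed distance to $\Sigma(t)$, positive in $D(t)$, is smooth on $\overline{\cU_5}$. Let $d$ be the composition of this distance with a smooth odd function which has slope in $[0,1]$, is the identity on $[0,4r_0]$, and is constant on $[5r_0,\infty)$. We define
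$$
h(r):=1-r^2\,,\qquad h_+:=\max\{h,0\}\,,\qquad \psi(r):=\int_0^r h_+\,,\qquad q:=\tanh\,,
$$
$$
\xi:=(1-d^2)\nabla d\,,\quad Y:=-\Delta d\,\nabla d\,,\quad \Psi:=\psi(u)-\psi(\chi)\,,\quad \hat\mu:=\mu-\eps\,Y\cdot\nabla u\,,
$$
and the relative energy $\cR=\cR_\eps[t,u]$ by
\begin{equation}\label{a2}
\cR:=\cF+\cB+\eps^2\,,\quad \cF:=\int_\Omega\big(e_\eps-\xi\cdot\nabla\psi(u)+|d\,\Psi|\big)\,,\quad \cB:=\frac1\eps\int_\Omega\hat\mu^2\,.
\end{equation}

\begin{theorem}\label{th:2}
There are $\delta>0$ and $C>0$, independent of $\eps$, with the following property. If $v_0\in H^2_N(\Omega)$ and $\cR_0:=\cR_\eps[0,v_0]\le\delta$, then \eqref{pf1}--\eqref{pf3} has a unique solution. It satisfies
\begin{equation}\label{a3}
\sup_{t\in[0,T]}\cR_\eps[t,v(t)]+\int_0^T\Big(\Big|A-\frac{\sigma\ell}2\Big|^2+|B-m|^2\Big)\,dt\le C\,\cR_0
\end{equation}
and, for all $t\in[0,T]$,
\begin{multline}\label{a4}
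\|v(t)-\chi(t)\|_1+\big|E_\eps[v(t)]-\sigma\cW(\Sigma(t))\big|\\
+\dist_H\big(\{v(t)=0\}\cap\Omega',\Sigma(t)\big)\le C\sqrt{\cR_0}\,.
\end{multline}
If one or both constraints are removed from \eqref{i1} and \eqref{pf2}, and the corresponding multipliers are set to zero, then \eqref{a3} and \eqref{a4} hold for every solution with $\cR_0\le\delta$, and \eqref{a0} is not needed.
\end{theorem}

The usual initial condition $v_0=\tanh(d(0)/\eps)$ has $\cR_0\le C\eps^2$. The error in \eqref{a4} is then $O(\eps)$, which is optimal in $L^1$, see Remark~\ref{re:opt}. For the following initial surfaces the geometric flow is known to be global, so that there is no restriction on time.

\begin{corollary}\label{co:3}
Let $n=3$ and let $\Sigma(0)$ be a smooth embedded surface which is a topological sphere or a torus of revolution. Assume that $I:=36\pi|D(0)|^2/|\Sigma(0)|^3<1$ and $\frac14\int_{\Sigma(0)}\cH^2\le\min\{8\pi,4\pi/I\}$. If $\Omega$ contains a sufficiently large ball centered at the origin, then Theorems~\ref{th:1} and~\ref{th:2} apply for every $T>0$.
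\end{corollary}

We make no claim beyond a singularity or a self-contact of $\Sigma(t)$. Simulations indicate that colliding diffuse interfaces may behave quite differently \cite{ERR14}.

The functional $\cF$ is the one used by Fischer, Laux and Simon \cite{FLS20} for the Allen--Cahn equation. It has its roots in \cite{FH20,FHLS,JS15}, and a volume constraint is handled in this framework in \cite{La22}. The new difficulty at fourth order is that $\cB$ only controls a diffuse mean curvature. The first variation of $E_\eps$, on the other hand, involves the full Hessian of $v$ and contains a term which is formally of order $1/\eps$. We show that a small relative energy forces $u$ to be a single transition layer around a surface $\Gamma$ which is flat at all small scales. The first-order factorization of the linearized Allen--Cahn operator then controls the mean curvature of $\Gamma$, and a relative form of the Gauss--Bonnet theorem controls its second fundamental form. With these bounds, the singular term lies in the range of $L$ up to an admissible error, and is absorbed by the dissipation. Comparison with the one-dimensional profile around a level set is a familiar tool for the Allen--Cahn equation \cite{CM20,WW19}, and diffuse Gauss curvatures were studied in \cite{BM10}.

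The paper is organized as follows. Section~\ref{sec:prep} collects the basic properties of $\cR$ and the results which we quote. The static estimate just described is proved in Section~\ref{sec:int}. It is used in Section~\ref{sec:stab} to establish \eqref{a3} and \eqref{a4}, and the proofs are completed in Section~\ref{sec:conv}.

\section{Preliminaries}\label{sec:prep}

The constants $C$, $c>0$ and those implied by $O(\cdot)$ do not depend on $\eps$, $t$, or $u\in H^2_N(\Omega)$. A \emph{coefficient} is a smooth scalar, vector or matrix field on $[0,T]\times\overline\Omega$ which does not depend on $\eps$ or $u$. Unless otherwise stated, integrals are over $\Omega$, and $h$, $h_+$ stand for $h(u)$, $h_+(u)$. Note that $W=h^2/2$, $q'=h(q)$, and $\psi(\pm1)=\pm\sigma/2$. For a smooth vector field $X$ with compact support in $\Omega$, integration by parts gives
\begin{align}
\int X\cdot\nabla\psi(u)&=\sigma\int_\Sigma X\cdot\nabla d-\int\Psi\,\dv X\,,\label{b1}\\
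\int\mu\,X\cdot\nabla u&=\int\big(\eps\,\nabla X\,\nabla u\cdot\nabla u-e_\eps\dv X\big)\,.\label{b2}
\end{align}
Since $d\,\Psi\le0$, it follows from \eqref{b1} that
\begin{equation}\label{b3}
\cF=F_\eps[u]-\sigma|\Sigma|-\int\hat\cH\,\Psi\,,\qquad \hat\cH:=d-\dv\xi\,,
\end{equation}
and $\hat\cH=\cH$ on $\Sigma$.

\begin{lemma}\label{le:b1}
With $P:=\eps\nabla u-h_+\nabla d$, we have
\begin{equation}\label{b4}
\int\Big(d^2e_\eps+|d\,\Psi|+\frac{|P|^2+(h-h_+)^2}{\eps}\Big)+\|\Psi\|_1^2\le C\cF\,.
\end{equation}
If $\cR\le1$, then
\begin{equation}\label{b5}
F_\eps[u]+E_\eps[u]\le C\,,\qquad \|u-\chi\|_1^2+\frac1\eps\|\mu-\hat\cH h_+\|_2^2\le C\cR\,,
\end{equation}
and, for every coefficient $g$ which is constant in space near $\partial\Omega$,
\begin{equation}\label{b6}
\Big|\int g\,\Big(\frac\sigma2u-\psi(u)\Big)\Big|\le C\,(\eps^2+\eps\cR)\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $|\nabla d|\le1$ and $|d|\le1/2$, the bound on the integral in \eqref{b4} follows from
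$$
e_\eps-\xi\cdot\nabla\psi(u)=d^2e_\eps+\frac{1-d^2}{2\eps}\big(|P|^2+h^2-h_+^2|\nabla d|^2\big)\,.
$$
As $\Psi$ is bounded, $\|\Psi\|_1\le Cs+\cF/s$ for all $s>0$, and \eqref{b4} is proved.

Let $\cR\le1$. The bound on $F_\eps$ comes from \eqref{b3}, and that on $E_\eps$ from the definition of $\hat\mu$. Next, $\mu-\hat\cH h_+=\hat\mu+Y\cdot P+O(|d|h_+)$. Also $|\sigma u/2-\psi(u)|\le C|h|$, so that $|u-\chi|\le C(|\Psi|+|h|)$, and
$$
\|h\|_1^2\le\int\frac{(d^2+\eps^2)h^2}{\eps}\ \int\frac{\eps}{d^2+\eps^2}\le C\cR\,.
$$
This gives \eqref{b5}. Finally,
$$
\frac\sigma2u-\psi(u)=\frac{W'(u)}6+O\big((h-h_+)^2\big)\,,\qquad W'(u)=\eps\hat\mu+\eps^2(Y\cdot\nabla u+\Delta u)\,.
$$
After integrating by parts, the left-hand side of \eqref{b6} is thus at most $C(\eps^{3/2}\sqrt\cB+\eps^2+\eps\cF)$.
\end{proof}

We call \emph{quadratic} any functional of the form
$$
\cQ=\int\Big(\eps\,\sM\nabla u\cdot\nabla u+b\,\frac{W(u)}{\eps}\Big)
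$$
with coefficients $\sM$ and $b$. By \eqref{b2}, $\int\mu\,X\cdot\nabla u$ and $\int\hat\mu\,X\cdot\nabla u$ are quadratic for every compactly supported coefficient $X$. We next show that such functionals are affine in $\Psi$ up to a small error.

\begin{lemma}\label{le:b2}
If $\cQ$ is quadratic, there is a coefficient $g$ such that
$$
\cQ=\sigma\int_\Sigma\Big(\sM\nabla d\cdot\nabla d+\frac b2\Big)+\int g\,\Psi+O\big(\sqrt{\cF\cR}\big)\,.
$$
\end{lemma}

\begin{proof}
We may assume that $\sM$ is symmetric and, by \eqref{b4}, that $\sM$ and $b$ are supported in $\cU_4$. Put $\lambda:=b/2-\sM\nabla d\cdot\nabla d$. Expanding $\sM P\cdot P$ and using \eqref{b4}, we find
$$
\cQ=\int(2\sM\nabla d+\lambda\nabla d)\cdot\nabla\psi(u)-\frac1\eps\int\lambda\,h_+\,P\cdot\nabla d+O(\cF)\,.
$$
If $\lambda=0$ on $\Sigma$, the second integral term is $O(\cF)$ and \eqref{b1} gives the result. In general, let $X:=\lambda\,d\,\nabla d$. The quadratic functional $\int\hat\mu\,X\cdot\nabla u$ is $O(\sqrt{\cF\cB})$ by \eqref{b4}. By \eqref{b2}, its coefficients $\sM'$, $b'$ satisfy $\sM'\nabla d\cdot\nabla d=\lambda/2$ and $b'=-\lambda$ on $\Sigma$. Adding it to $\cQ$ leaves the surface integral unchanged and brings us back to the first case.
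\end{proof}

In particular, if $\cR\le1$ and $X$ is a compactly supported coefficient, then \eqref{b5} and Lemma~\ref{le:b2} give
\begin{equation}\label{b7}
\begin{split}
\int X\cdot\nabla u&=2\int_\Sigma X\cdot\nabla d+O(\sqrt\cR)\,,\\
\int\mu\,X\cdot\nabla u&=\sigma\int_\Sigma\cH\,X\cdot\nabla d+O(\sqrt\cR)\,.
\end{split}
\end{equation}

We shall never have to compute $g$, thanks to the following device. Fix $t$ and $f\in C^\infty(\Sigma(t))$. For small $s$, let $\Sigma_s=\partial D_s$ be the outward normal graph of $sf$ over $\Sigma(t)$, and let $d_s$ be its truncated signed distance. We call $u_s:=q(d_s/\eps)$ a \emph{test family}. Up to exponentially small terms, its chemical potential is $\mu=-q'(d_s/\eps)\Delta d_s$. Hence $F_\eps[u_s]\to\sigma|\Sigma_s|$ and $E_\eps[u_s]\to\sigma\cW(\Sigma_s)$ as $\eps\to0$, while $\cB\to\sigma\int_{\Sigma_s}(\Delta d_s+Y\cdot\nabla d_s)^2$. With \eqref{b3}, this shows that $\lim_{\eps\to0}\cR_\eps[t,u_s]=O(s^2)$. For $s=0$, \eqref{a2} gives $\cR\le C\eps^2$.

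\begin{lemma}\label{le:b3}
Let $g_0$ be a function of time and $g$ a coefficient. Assume that $\limsup_{\eps\to0}|g_0+\int g\Psi|=O(s^2)$ for every $t$ and every test family. Then $|g_0+\int g\Psi|\le C\cF$ for all $u$.
\end{lemma}

\begin{proof}
On a test family, $g_0+\int g\Psi$ tends to $g_0+\sigma s\int_\Sigma gf+O(s^2)$. Thus $g_0=0$ and $g=0$ on $\Sigma$. Then $|g|\le C|d|$, and \eqref{b4} applies.
\end{proof}

\begin{lemma}\label{le:b4}
Let $\hat\cG$ be a coefficient equal to $\cG$ on $\Sigma$, and set
\begin{equation}\label{b8}
\cE:=E_\eps[u]-\sigma\cW(\Sigma)-\int\hat\cG\,\Psi\,.
\end{equation}
Then $|\cE-\cB/2|\le C\sqrt{\cF\cR}$.
\end{lemma}

\begin{proof}
The functional $E_\eps[u]-\cB/2=\int\mu\,Y\cdot\nabla u-\frac\eps2\int(Y\cdot\nabla u)^2$ is quadratic. Hence $\cE-\cB/2=g_0+\int g\Psi+O(\sqrt{\cF\cR})$ by Lemma~\ref{le:b2}. Since $\cG$ is the gradient of $\cW$, the limit of $\cE$ on a test family is $O(s^2)$. We conclude with Lemma~\ref{le:b3}.
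\end{proof}

We end this section with three known results. We write $c_2:=2$ and $c_3:=\pi$, and $\be$ always denotes a unit vector.
\begin{itemize}
\item[(K1)] (R\"oger and Sch\"atzle \cite{RS06}) Let $n\in\{2,3\}$ and $\eps\to0$. If a sequence of functions on a ball satisfies $\int e_\eps\le C$ and $\eps^{-1}\int\mu^2\to0$, then a subsequence of the measures $e_\eps\,dx$ converges to $\sigma$ times the weight of a stationary integral $(n-1)$-varifold.
\item[(K2)] (Allard \cite{Al72}) There is $\eta_0>0$ such that a stationary integral $(n-1)$-varifold in $\RR^n$, whose mass in $B_R$ is at most $(1+\eta_0)c_nR^{n-1}$ for all large $R$, is either zero or a hyperplane with multiplicity one.
\item[(K3)] (K.~Wang \cite{Wa17}) A bounded solution to $\Delta U=W'(U)$ in $\RR^n$ with
$$
\limsup_{R\to\infty}R^{1-n}\int_{B_R}\Big(\frac{|\nabla U|^2}2+W(U)\Big)\le\sigma c_n
$$
is either $\pm1$ or of the form $q(\be\cdot y+\tau)$ with $\tau\in\RR$.
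\end{itemize}

\section{The diffuse interface}\label{sec:int}

A vector-valued coefficient $X$ is said to be \emph{adapted} if it is supported in $\cU_2$ and its symmetric gradient $\sS:=(\nabla X+\nabla X^T)/2$ satisfies $\sS\nabla d=0$ in $\cU_1$. Conditions of this type on velocity fields appear in \cite{FHLS}. Every smooth function $f$ on the moving surface is the trace of $X\cdot\nabla d$ for some adapted $X$. Indeed, extend $f$ as a constant along the normals, and solve along them the linear differential equation
$$
(\nabla d\cdot\nabla)X=\nabla^2d\,X-\nabla f\,,\qquad X=f\,\nabla d\ \text{ on }\Sigma\,.
$$
Then $X\cdot\nabla d=f$, and differentiating this identity gives $\sS\nabla d=0$. It remains to cut off $X$ outside $\cU_1$.

This section is devoted to the following static estimate.

\begin{proposition}\label{pr:c}
Let $X$ be adapted. There are $\delta_1\in(0,1)$ and $C>0$ such that, if $\cR_\eps[t,u]\le\delta_1$, then
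\begin{equation}\label{c1}
\dist_H\big(\{u=0\}\cap\Omega',\Sigma(t)\big)\le C\sqrt\cR\,,
\end{equation}
and there is $\omega\in C_c^\infty(\Omega)$ with
\begin{equation}\label{c2}
\|\omega\|_1+\|\omega\|_2^2\le C\eps\cR\,,\qquad \Big|\int\hat\mu\,\dv(\sS\nabla u)-\int\mu\,L\omega\Big|\le C\cR\,.
\end{equation}
\end{proposition}

If the proposition were false, it would fail with $\delta_1=1/j$ and $C=j$ for every $j\ge2$. It therefore suffices to consider a sequence $(\eps_j,t_j,u_j)$ with $\cR\to0$ and $t_j\to t_\infty$, and to prove \eqref{c1} and \eqref{c2} for large $j$ with $C$ independent of $j$. We fix such a sequence and mostly omit the index. The symbol $o(1)$ refers to $j\to\infty$ and is uniform in space. A sequence \emph{subconverges} to a limit of a given form if each of its subsequences has a further subsequence with such a limit. An \emph{intermediate scale} is a sequence $r_j\to0$ with $r_j/\eps_j\to\infty$.

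We first show that there is a single flat layer at every small scale.

\begin{lemma}\label{le:c1}
Let $(x_j)$ remain in a compact subset of $\Omega$.
\begin{enumerate}
\item The functions $u(x_j+\eps\,\cdot)$ are bounded in $H^2_{\rm loc}(\RR^n)$ and subconverge locally uniformly to $\pm1$ or to $q(\be\cdot y+\tau)$.
\item If $\limsup|u(x_j)|<1$ and $(r_j)$ is an intermediate scale, then $u(x_j+r_j\,\cdot)$ subconverges in $L^1_{\rm loc}(\RR^n)$ to $\sign(\be\cdot y)$.
\item There is an intermediate scale $(\bar r_j)$, independent of $(x_j)$, for which the convergence in {\rm(2)} comes with $d(x_j)\to0$ and $\nabla d(x_j)\to\be$. Moreover, $u\to\chi(t_\infty)$ locally uniformly in $\Omega\setminus\Sigma(t_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\theta_j(r):=(\sigma c_nr^{n-1})^{-1}\int_{B_r(x_j)}e_\eps$. Let $(r_j)$ be an intermediate scale such that $\limsup\theta_j(Rr_j)\le1+\eta_0$ for all $R\ge1$. The function $u(x_j+r_j\,\cdot)$ is a phase field with parameter $\eps_j/r_j$. Its bending energy in $B_R$ is at most $r_j^{3-n}\cB+CR^{n-1}r_j^2\,\theta_j(Rr_j)$, which tends to zero. By (K1) and (K2), its energy measures subconverge to zero or to $\sigma$ times the area measure of a hyperplane. In particular,
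\begin{equation}\label{c3}
\limsup\theta_j(r_j)\le1\,.
\end{equation}

We claim that \eqref{c3} holds for every intermediate scale, and hence so does the above description of the limit. Otherwise $\theta_j(r_j)>1+\eta$ along a subsequence, for some $\eta\in(0,\eta_0)$. By Lemma~\ref{le:b2}, $e_\eps\,dx$ converges to $\sigma$ times the area measure of $\Sigma(t_\infty)$. Choose $r_*>0$ so small that the area of $\Sigma(t_\infty)$ in each closed ball of radius $r\le r_*$ is at most $(1+\eta/2)c_nr^{n-1}$. The largest $s_j\in[r_j,r_*]$ with $\theta_j(s_j)\ge1+\eta$ then tends to zero. The previous paragraph applies to $(s_j)$ and gives a contradiction.

(1) For $U:=u(x_j+\eps\,\cdot)$, the function $-\Delta U+W'(U)$ is bounded in $L^2$, its squared norm being $2\eps^{3-n}E_\eps[u]$. Testing it with $\zeta^4U$, where $\zeta$ is a cut-off function, and using the quartic term, we bound $U$ in $H^1_{\rm loc}$. Then $W'(U)$ is bounded in $L^2_{\rm loc}$, and $U$ in $H^2_{\rm loc}$, uniformly with respect to the center of the ball. Any limit is thus a bounded entire solution to $\Delta U=W'(U)$. By \eqref{c3} and a diagonal argument, it satisfies the assumption of (K3).

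(2) Let $a_j(r)$ be the average of $u$ over $B_r(x_j)$. By (1), there is $R_0$ such that $|a_j(R\eps)|\le1/4$ for each fixed $R\ge R_0$ and large $j$, locally uniformly in $R$. Consider an intermediate scale $(s_j)$ such that $|a_j|\le1/2$ on $[R_0\eps,s_j]$. By the Modica--Mortola compactness theorem, $u(x_j+s_j\,\cdot)$ subconverges in $L^1_{\rm loc}$ to a function with values $\pm1$ which is locally constant outside a hyperplane. Its averages over $B_s$, $0<s\le1$, have modulus at most $1/2$, so it is $\sign(\be\cdot y)$. In particular $a_j(s_j)\to0$. Now, if $|a_j|$ reached $1/2$ in $[R_0\eps,r_j]$ along a subsequence, the first radius at which it does so would be such a scale $s_j$, which is absurd. We may therefore take $s_j=r_j$.

(3) By \eqref{b5}, we can choose $\bar r_j$ so that $\|u-\chi\|_1=o(\bar r_j^{\,n})$. Then $\chi(t_j,x_j+\bar r_j\,\cdot)$ also tends to $\sign(\be\cdot y)$, which gives the first assertion. Together with (1), it shows that $|u|\to1$ locally uniformly in $\Omega\setminus\Sigma(t_\infty)$. The sign is fixed by the continuity of $u$ and the convergence in $L^1$.
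\end{proof}

From now on we use the variable $y=x/\eps$, and norms are taken in this variable. We keep the names $\chi$ and $\cU_k$ for the rescaled objects, and put
$$
U(y):=u(\eps y)\,,\qquad \sd(y):=\frac{d(\eps y)}{\eps}\,,\qquad \varrho^2:=\eps^{3-n}\,\cR\,,
$$
$$
\cN[U]:=-\Delta U+W'(U)+h(U)\,\Delta\sd\,.
$$
Then $|\nabla^k\sd|\le C\eps^{k-1}$ on $\RR^n$ for $k\ge1$, and $\eps^{5-n}\le\varrho^2=o(1)$. In $\cU_4$ we have $\cN[U]=\eps(\hat\mu+Y\cdot P+(h-h_+)\Delta d)$. Hence \eqref{b4} gives
\begin{equation}\label{c4}
\|\cN[U]\|_{L^2(\cU_4)}+\eps\,\|\nabla U-h(U)\nabla\sd\|_{L^2(\cU_4)}\le C\varrho\,.
\end{equation}
The next lemma removes the boundary and gains two derivatives.

\begin{lemma}\label{le:c2}
There is $\hat U$, bounded in $C^{2,1/2}(\RR^n)$, such that $f:=\cN[\hat U]$ satisfies
$$
\|f\|_{H^2(\RR^n)}+\|\hat U-U\|_{H^2(\cU_2)}\le C\varrho\,.
$$
Outside $\cU_1$, the function $\hat U-\chi$ belongs to $H^2$ and is $o(1)$.
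\end{lemma}

\begin{proof}
In $\cU_4\setminus\cU_1$, the function $\varphi:=U-\chi$ is $o(1)$ by Lemma~\ref{le:c1}. In that set we thus have $\cN[U]=-\Delta\varphi+(4+o(1))\varphi$ and, by \eqref{b4}, $\eps\|\varphi\|_{H^1}\le C\varrho$. Testing with $\zeta^2\varphi$, where $\zeta$ is a cut-off function with $|\nabla\zeta|\le C\eps$, gives $\|\varphi\|_{L^2(\cU_3\setminus\cU_2)}\le C\varrho$.

Let $\zeta_1$ be a cut-off function supported in $\cU_3$, equal to $1$ in $\cU_2$, with $|\nabla^k\zeta_1|\le C\eps^k$. Then $U_1:=\chi+\zeta_1(U-\chi)$ satisfies $\|\cN[U_1]\|_{L^2(\RR^n)}\le C\varrho$. Put $K:=(1-\Delta)^{-1}\cN[U_1]$ and $\hat U:=U_1-K$. Then $\|K\|_{H^2}\le C\varrho$ and
$$
f=K+W'(U_1-K)-W'(U_1)+\big(h(U_1-K)-h(U_1)\big)\Delta\sd\,.
$$
On unit balls, $H^2$ is an algebra in which $U_1$ is uniformly bounded. Hence $\|f\|_{H^2}\le C\|K\|_{H^2}$. By elliptic regularity, $\hat U$ is uniformly bounded in $H^4$ on unit balls, and thus in $C^{2,1/2}$.
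\end{proof}

By Lemmas~\ref{le:c1} and~\ref{le:c2}, arbitrary translates of $\hat U$ subconverge in $C^2_{\rm loc}$ to $\pm1$ or to $q(\be\cdot y+\tau)$. Consequently
$$
\Gamma:=\{\hat U=0\}
$$
is a compact hypersurface, uniformly of class $C^{2,1/2}$, on which $\eps\sd=o(1)$ and $|\nabla\hat U|=1+o(1)$. In any ball of fixed radius centered on $\Gamma$, it is a graph with $C^2$-norm $o(1)$. In particular, if $z$ is the signed distance to $\Gamma$, positive where $\hat U>0$, we have the trace inequality
\begin{equation}\label{c5}
\|\varphi\|_{L^2(\Gamma)}\le C\,\|\varphi\|_{H^1(\{|z|<1\})}\,.
\end{equation}
On $\Gamma$ we put $\nu:=\nabla\hat U/|\nabla\hat U|$, $\II:=\nabla_\Gamma\nu$, and
$$
w:=\nu-\nabla\sd\,,\qquad a:=\|\nabla_\Gamma w\|_{L^2(\Gamma)}\,,\qquad \kappa:=\varrho+\|\II\|_{L^4(\Gamma)}^2\,.
$$
The quantity $a$ compares the second fundamental forms of the two surfaces. Our goal is to prove that $a\le C\varrho$.

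\begin{lemma}\label{le:c3}
We have
\begin{equation}\label{c6}
|\Gamma|\le C\eps^{1-n}\,,\quad \eps^2\|\sd\|_{L^2(\Gamma)}+\eps\|w\|_{L^2(\Gamma)}\le C\varrho\,,\quad \kappa\le C\varrho+o(1)\,a\,.
\end{equation}
For $y\in\Gamma$ and $0<R\le\eps^{-1/2}$, the set $\Gamma\cap B_R(y)$ lies within $o(1)R$ of a hyperplane through $y$. Finally, the maps $\nu$ and $\nabla\sd$ from $\Gamma$ to the unit sphere are homotopic.
\end{lemma}

\begin{proof}
On each unit ball centered on $\Gamma$, the integral of $W(U)$ is at least $c$ and the area of $\Gamma$ is at most $C$. The bounds on $|\Gamma|$ and $\sd$ thus follow from \eqref{b4} and \eqref{b5}. In $\cU_2$, the field $\hat P:=\nabla\hat U-h(\hat U)\nabla\sd$ solves
$$
\dv\hat P=-f-h'(\hat U)\,\hat P\cdot\nabla\sd\,,\qquad \operatorname{curl}\hat P=-h'(\hat U)\,\hat P\wedge\nabla\sd\,.
$$
Interior estimates for this system and \eqref{c4} give $\eps\|\hat P\|_{H^1(\{|z|<1\})}\le C\varrho$. Since $|w|\le2|\hat P|$ on $\Gamma$, the bound on $w$ follows from \eqref{c5}. That on $\kappa$ follows from $|\II|\le|\nabla_\Gamma w|+C\eps$ and $|\nabla_\Gamma w|=o(1)$.

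The flatness is already known for bounded $R$. Let $R_j\to\infty$ with $R_j\le\eps_j^{-1/2}$, and let $y_j,y_j'\in\Gamma$ with $(y_j'-y_j)/R_j\to y'$. By Lemma~\ref{le:c1}(2), the blow-ups of $U$ at scale $R_j$ around $y_j$ and $y_j'$ subconverge to $\sign(\be\cdot y)$ and $\sign(\be'\cdot y)$. These limits differ by the translation $y'$, so $\be\cdot y'=0$. This proves the flatness.

Let $\rho^0_R$ be a standard radial mollifier of radius $R$, and put $\nu_R:=\rho_R^0*\nabla\hat U$ for $0\le R\le\bar r_j/\eps_j$, with $\nu_0=\nabla\hat U$. For large $j$, no $\nu_R$ vanishes on $\Gamma$. Indeed, let $y_j\in\Gamma$ and $R_j$ be in this range. If $R_j$ is bounded, then $\nu_{R_j}(y_j)$ subconverges to a positive multiple of $\be$ because $q'>0$. If $R_j\to\infty$, so does $R_j\nu_{R_j}(y_j)$ by Lemma~\ref{le:c1}(2). For $R=\bar r_j/\eps_j$, Lemma~\ref{le:c1}(3) gives $\nu_R\cdot\nabla\sd>0$ on $\Gamma$. Hence $\nu_R/|\nu_R|$, followed by a normalized linear interpolation, is the desired homotopy.
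\end{proof}

The function $z$ may be singular away from $\Gamma$, so we regularize it. Fix $\rho\in C_c^\infty(B_1)$ with integral one and vanishing moments of orders one and two. We define
$$
Z:=\rho*z\,,\quad \gamma:=1-|\nabla Z|^2\,,\quad \vartheta:=\nabla(Z-\sd)\,,\quad \|\varphi\|_*^2:=\int_{\RR^n}e^{-|z|}|\varphi|^2\,,
$$
$$
\Theta(y)^2:=\int_{B_1(y)}\int_{B_1(y)}|\nabla z(y')-\nabla z(y'')|^2\,dy'dy''\,.
$$
The functions $Z-z$, $\Theta$, and all derivatives of $Z$ are bounded. Since $|\nabla z|=1$ a.e.,
$$
\gamma(y)=\frac12\iint\rho(y-y')\rho(y-y'')\,|\nabla z(y')-\nabla z(y'')|^2\,dy'dy''\,.
$$
Together with the local description of $\Gamma$, this gives, for each $k\ge0$,
\begin{equation}\label{c7}
|\nabla^k\gamma|\le C\Theta^2\,,\qquad |\nabla^{k+2}Z|\le C\Theta\,,\qquad e^{-|z|/2}\big(\Theta+|Z-z|\big)=o(1)\,.
\end{equation}

\begin{lemma}\label{le:c4}
We have $\|\Theta^2\|_*+\|\eps^2\|_*\le C\kappa$ and
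\begin{equation}\label{c8}
\|Z-z\|_*+\|\nabla(Z-z)\|_*+\eps\|\vartheta\|_*+\|\nabla\vartheta\|_*+\|\nabla^2\vartheta\|_*\le C(a+\kappa)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be the nearest point projection onto $\Gamma$, which is defined a.e. The Jacobian of $(y,s)\mapsto y+s\nu(y)$ is at most $(1+|s|)^{n-1}$. Hence
\begin{equation}\label{c9}
\int_{\RR^n}e^{-|z|/2}\,\varphi\circ\Pi\le C\int_\Gamma\varphi\qquad\text{ for }\varphi\ge0\,.
\end{equation}
In particular $\|\eps^2\|_*\le C\varrho$. For $y\in\RR^n$, put $R:=|z(y)|+2$. We say that $y$ is \emph{good} if $R\le\eps^{-1/4}$ and $|\II|\le c_0/R$ on $\Gamma\cap B_{100R}(y)$, where $c_0$ is a small absolute constant.

Consider first the points which are not good. Those with $R>\eps^{-1/4}$ have exponentially small measure for the weight $e^{-|z|}$, by \eqref{c9}. For the others, the uniform $C^{0,1/2}$-bound on $\II$ shows that the integral of $|\II|^4$ over $\Gamma\cap B_{101R}(y)$ is at least $cR^{-8}$. Therefore
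$$
e^{-|z(y)|}\le C\int_\Gamma e^{-|y-y'|/202}\,|\II(y')|^4\,dy'\,.
$$
Integrating in $y$, we see that the points which are not good have weighted measure at most $C\kappa^2$. All the functions to be estimated are bounded, so these points contribute at most $C\kappa$.

Now let $y$ be good and let $y_0\in\Gamma$ be a nearest point. By the curvature bound, each $y_1\in\Gamma\cap B_{10R}(y_0)$ is the center of a piece of $\Gamma$ which is a graph, with slope at most $Cc_0$, over the disc of radius $40R$ in $T_{y_1}\Gamma$. Let $y_2\ne y_1$ be another point of $\Gamma\cap B_{10R}(y_0)$. The hyperplane given by Lemma~\ref{le:c3} for the ball $B_{2|y_2-y_1|}(y_1)$ is close to this graph and to $y_2$. Thus $y_2-y_1$ makes a small angle with $T_{y_1}\Gamma$. In particular, no point of $\Gamma\cap B_{5R}(y_0)$ lies strictly above or below the graph centered at $y_0$. So $\Gamma\cap B_{5R}(y_0)$ is contained in this graph, whose Hessian is at most $Cc_0/R$.

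It follows that $z$ is $C^2$ in $B_1(y)$, with $\nabla z=\nu\circ\Pi$ and $\nabla^2z=(\II\circ\Pi)(1+z\,\II\circ\Pi)^{-1}$. On $\Gamma$ we have $\nabla^2\sd\,\nu=\nabla^2\sd\,w$, so that $|\II-\nabla^2\sd|\le|\nabla_\Gamma w|+C\eps|w|$. Consequently, in $B_1(y)$, we have $|\nabla^2z|\le C|\II|\circ\Pi$ and
\begin{multline}\label{c10}
\eps|\nabla(z-\sd)|+|\nabla^2(z-\sd)|\\
\le C(1+|z|)\big(|\nabla_\Gamma w|+\eps|w|+|\II|^2+\eps^2\big)\circ\Pi\,.
\end{multline}
The Poincar\'e inequality gives $\Theta(y)^4\le C\int_{B_1(y)}|\nabla^2z|^4$, and the bound on $\Theta^2$ follows from \eqref{c9}. By the moment conditions, $\rho*\sd-\sd=O(\eps^2)$ in $C^3$. Apply Taylor's formula to $z-\sd$. Each of the five functions in \eqref{c8} is then bounded at $y$ by $C\eps^2$ plus the convolution of the left-hand side of \eqref{c10} with a fixed finite measure on $B_1$. Minkowski's inequality, \eqref{c9}, and \eqref{c6} give \eqref{c8}.
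\end{proof}

We are now ready for the main estimate. In the rest of this section, $q$, $q'$, and $q''$ are evaluated at $Z$ unless another argument is shown.

\begin{lemma}\label{le:c5}
Let $\phi:=\hat U-q(Z)$. Then $a+\kappa+\|\phi\|_{H^3(\RR^n)}\le C\varrho$.
\end{lemma}

\begin{proof}
The function $\phi$ belongs to $H^2(\RR^n)$, and the convergence of the translates of $\hat U$ shows that $|\phi|+|\nabla\phi|=o(1)$. With $L_Z:=-\Delta+W''(q)$, the equation $\cN[\hat U]=f$ reads
\begin{equation}\label{c11}
L_Z\phi=q'\dv\vartheta+f_1\,,\qquad f_1:=f-q''\gamma+(2q+\phi)\phi\,\Delta\sd-6q\phi^2-2\phi^3\,.
\end{equation}
By \eqref{c7} and Lemmas~\ref{le:c2} and~\ref{le:c4},
\begin{equation}\label{c12}
\|f_1\|_{H^1}\le C\kappa+o(1)\|\phi\|_{H^1}\,,\qquad \|q'\dv\vartheta\|_{H^1}\le C(a+\kappa)\,.
\end{equation}

\emph{Step 1: a first bound on $\phi$.} For $\varphi\in H^1(0,1)$ with $\varphi(0)=0$, and with $q=q(r)$, we have
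$$
\int_0^1\big(\varphi'^2+W''(q)\varphi^2\big)\,dr=\int_0^1q^2\Big(\Big|\Big(\frac\varphi q\Big)'\Big|^2+4\varphi^2\Big)\,dr+\frac{q'(1)}{q(1)}\varphi(1)^2\,.
$$
This form is positive definite, hence coercive in $H^1(0,1)$ by compactness. Also, $W''(q(r))\ge1$ for $|r|\ge1$. Normal coordinates around $\Gamma$ have Jacobian $1+o(1)$ in $\{|z|<1\}$, and $q(Z)-q(z)=o(1)$. Therefore
$$
\int_{\RR^n}\big(|\nabla\varphi|^2+W''(q(Z))\varphi^2\big)\ge c\,\|\varphi\|_{H^1}^2\qquad\text{ if }\varphi=0\text{ on }\Gamma\,.
$$
This applies to $\hat U-q(z)$, whose $H^1$-distance to $\phi$ is at most $C(a+\kappa)$ by \eqref{c8}. Testing \eqref{c11} with $\phi$ and using \eqref{c12} thus gives $\|\phi\|_{H^1}\le C(a+\kappa)$. By elliptic regularity,
\begin{equation}\label{c13}
\|\phi\|_{H^3}\le C(a+\kappa)\,.
\end{equation}

\emph{Step 2: a better bound on one derivative of $\phi$.} Let $\sD:=\nabla Z\cdot\nabla+2q$ and $p:=\sD\phi$. In one dimension, $L_Z=\sD^*\sD$, while $\sD\sD^*=-\partial^2+2+2q^2$ is coercive. In the present setting, a direct computation gives
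$$
(-\Delta+2+2q^2)\,p=\sD L_Z\phi+(8qq'\gamma-2q'\Delta Z)\phi-\nabla\Delta Z\cdot\nabla\phi-2\nabla^2Z:\nabla^2\phi\,.
$$
By \eqref{c7}, the last three terms have $\|\cdot\|_*$-norm $o(1)\|\phi\|_{H^2}$. The key point is that $\sD$ almost annihilates the leading term of \eqref{c11}. Indeed, $q''=-2qq'$ and $\nabla Z\cdot\nabla\Delta Z=-\frac12\Delta\gamma-|\nabla^2Z|^2$, so that
$$
\sD(q'\dv\vartheta)=-q'\Big(\frac{\Delta\gamma}2+|\nabla^2Z|^2+\nabla Z\cdot\nabla\Delta\sd\Big)-q''\gamma\dv\vartheta=O(\Theta^2+\eps^2)\,.
$$
Lemma~\ref{le:c4}, \eqref{c12}, and \eqref{c13} now give $\|(-\Delta+2+2q^2)p\|_*\le C\kappa+o(1)a$. Testing with $e^{-|z|}p$ yields the same bound for $\|p\|_*$. By interior regularity,
\begin{equation}\label{c14}
\|p\|_{H^2(\{|z|<1\})}\le C\kappa+o(1)\,a\,.
\end{equation}

\emph{Step 3: the mean curvature of $\Gamma$.} The discrepancy $\Xi:=\frac12|\nabla\hat U|^2-W(\hat U)$ can be written as
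$$
\Xi=q'p-\frac{q'^2\gamma}2+\frac{|\nabla\phi|^2}2+q'\phi^2-\frac{(2q\phi+\phi^2)^2}2\,.
$$
Since $|\phi|+|\nabla\phi|=o(1)$, we deduce from \eqref{c5}, \eqref{c13}, \eqref{c14}, and Lemma~\ref{le:c4} that
$$
\|\Xi\|_{L^2(\Gamma)}+\|\nabla\Xi\|_{L^2(\Gamma)}\le C\kappa+o(1)\,a\,.
$$
On $\Gamma$ we have $|\nabla\hat U|^2=1+2\Xi$, $\nabla\Xi=\nabla^2\hat U\,\nabla\hat U$, and $\Delta\hat U=\Delta\sd-f$. Hence
$$
|\nabla\hat U|\dv_\Gamma\nu=\Delta\sd-f-\frac{\nu\cdot\nabla\Xi}{|\nabla\hat U|}\,,\qquad \dv_\Gamma\nabla\sd=\Delta\sd-\nabla^2\sd\,w\cdot w\,.
$$
Thus $|\dv_\Gamma w|\le C(|f|+|\Xi|+|\nabla\Xi|+\eps|w|)$, and \eqref{c6} gives
\begin{equation}\label{c15}
\|\dv_\Gamma w\|_{L^2(\Gamma)}\le C\varrho+o(1)\,a\,.
\end{equation}

\emph{Step 4: the second fundamental form of $\Gamma$.} Write $\nu_*:=\nabla\sd$, and let $\partial_i$ denote derivatives along an orthonormal tangent frame $(\tau_i)$. The matrix $b_{ik}:=\tau_i\cdot\partial_kw$ is symmetric, with trace $\dv_\Gamma w$. Moreover $\nu\cdot\partial_kw=-w\cdot\partial_k\nu_*=O(\eps|w|)$. Hence $a\le\|b\|_{L^2(\Gamma)}+C\varrho$. If $n=2$, then $b=\dv_\Gamma w$.

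If $n=3$, orient the frame so that $\tau_1\times\tau_2=\nu$. For $C^1$ maps $\alpha_i:\Gamma\to\RR^3$, put
$$
[\alpha_1,\alpha_2,\alpha_3]:=\int_\Gamma\alpha_1\cdot(\partial_1\alpha_2\times\partial_2\alpha_3+\partial_1\alpha_3\times\partial_2\alpha_2)\,.
$$
This trilinear form is symmetric by Stokes' theorem. For a map $\alpha$ into the unit sphere, $[\alpha,\alpha,\alpha]$ is $8\pi$ times its degree. By Lemma~\ref{le:c3}, $[\nu,\nu,\nu]=[\nu_*,\nu_*,\nu_*]$. Expanding $\nu=\nu_*+w$ in this identity, we find
$$
2\int_\Gamma\det b=[\nu,w,w]=-2\,[w,w,\nu_*]-3\,[w,\nu_*,\nu_*]\,.
$$
Here $|[w,w,\nu_*]|\le C\eps\|w\|_{L^2(\Gamma)}\,a\le C\varrho a$. Since $\partial_1\nu_*\times\partial_2\nu_*$ is parallel to $\nu_*$ and $w\cdot\nu_*=-|w|^2/2$, we also have $|[w,\nu_*,\nu_*]|\le C\varrho^2$. Finally, $|b|^2=(\operatorname{tr}b)^2-2\det b$.

In both dimensions, \eqref{c15} thus leads to $a^2\le C\varrho^2+C\varrho a+o(1)a^2$. As $a$ is finite, $a\le C\varrho$. The lemma now follows from \eqref{c6} and \eqref{c13}.
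\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:c}]
We begin with \eqref{c1}, and return for this purpose to the original variables. The surface $\eps\Gamma$ has bounded area, and \eqref{c6} and Lemma~\ref{le:c5} give
$$
\|d\|_{L^2(\eps\Gamma)}+\|w\|_{H^1(\eps\Gamma)}\le C\sqrt\cR\,.
$$
Its mean curvature is the sum of a bounded function and a function which is $o(1)$ in $L^2$. The Michael--Simon inequality \cite{MS73}, which is elementary for curves, then yields $\|\varphi\|_{L^2(\eps\Gamma)}\le C\|\varphi\|_{W^{1,1}(\eps\Gamma)}$. Applied to powers of $|\varphi|$, this gives the embeddings $H^1\subset L^4$ and $W^{1,4}\subset L^\infty$ on $\eps\Gamma$ with uniform constants. The tangential gradient of $d$ is bounded by $|w|$, so $|d|\le C\sqrt\cR$ on $\eps\Gamma$. By Lemmas~\ref{le:c1} and~\ref{le:c2}, each zero of $u$ in $\Omega'$ lies within $\eps\le\sqrt\cR$ of $\eps\Gamma$. Conversely, $u$ changes sign on each normal segment of length $2r_0$ centered on $\Sigma$. This proves \eqref{c1}.

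We now go back to the variable $y$ and write $\sS$ for $\sS(\eps y)$. The function $J(r):=-rq'(r)/2$ solves $-J''+W''(q(r))J=q''(r)$. We define
$$
\omega:=\lambda\,J(Z)\,,\qquad \lambda:=\sS\vartheta\cdot\vartheta\,,\qquad \Phi:=U-q(Z)\,.
$$
Then $\omega$ is smooth and supported in $\cU_2$, and $\|\Phi\|_{H^2(\cU_2)}\le C\varrho$. The functions $J$, $J'$, $J''$, evaluated at $Z$, are $O(e^{-|z|})$. By \eqref{c8} and Lemma~\ref{le:c5},
\begin{equation}\label{c16}
\|\omega\|_{W^{1,1}}+\|\omega\|_{H^1}^2\le C\varrho^2/\eps^2\,.
\end{equation}
In $\cU_1$ we have $\sS\nabla\sd=0$, so that
$$
\dv(\sS\nabla U)=\lambda\,q''+q'\dv(\sS\vartheta)+\dv(\sS\nabla\Phi)\,.
$$
The same identity holds in $\cU_2\setminus\cU_1$ up to $O(e^{-c/\eps})$. With $L_U:=-\Delta+W''(U)$,
$$
L_U\omega=\lambda\,q''+\lambda\big(J''\gamma-J'\Delta Z+(W''(U)-W''(q))J\big)-2J'\,\nabla\lambda\cdot\nabla Z-J\Delta\lambda\,.
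$$
The singular term $\lambda q''$ cancels in the difference. Furthermore,
$$
|\dv(\sS\vartheta)|+|\lambda\Delta Z|+|\nabla\lambda|+|\Delta\lambda|\le C\big(\eps|\vartheta|+|\nabla\vartheta|+|\nabla^2\vartheta|\big)\,.
$$
Lemmas~\ref{le:c4} and~\ref{le:c5} therefore give
\begin{equation}\label{c17}
\|\dv(\sS\nabla U)-L_U\omega\|_2\le C\varrho\,.
\end{equation}
Let $M:=-\Delta U+W'(U)=\eps\mu$ and $\hat M:=\eps\hat\mu$, so that $\|\hat M\|_2\le\varrho$. With $\mathsf Y(y):=\eps Y(\eps y)$, we have $M-\hat M=\mathsf Y\cdot\nabla U$ and, in the sense of distributions,
$$
L_U(\mathsf Y\cdot\nabla U)=\mathsf Y\cdot\nabla M-2\nabla\mathsf Y:\nabla^2U-\Delta\mathsf Y\cdot\nabla U\,.
$$
We test this identity with $\omega$, integrate by parts once, and use \eqref{c16}:
$$
\Big|\int_{\cU_2}(M-\hat M)L_U\omega\Big|\le C\int_{\cU_2}\big(|\omega|+|\nabla\omega|\big)\big(\eps|\hat M|+\eps^2|\nabla\Phi|+\eps^2\big)\le C\varrho^2\,.
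$$
Together with \eqref{c17}, this gives
$$
\Big|\int_{\cU_2}\hat M\dv(\sS\nabla U)-\int_{\cU_2}M\,L_U\omega\Big|\le C\varrho^2\,.
$$
For the function $x\mapsto\omega(x/\eps)$, the two integrals in \eqref{c2} are $\eps^{n-3}$ times the above ones. The first bound in \eqref{c2} follows from \eqref{c16} upon multiplying by $\eps^n$.
\end{proof}

\section{Stability}\label{sec:stab}

We fix three adapted fields $X_0$, $X_1$, $X_2$ such that, on $\Sigma$,
$$
X_0\cdot\nabla d=-\cV\,,\qquad X_1\cdot\nabla d=f_1:=1\,,\qquad X_2\cdot\nabla d=f_2:=\cH\,.
$$
The flow of $X_0$ transports $D(t)$. In \eqref{b8} we choose $\hat\cG:=X_0\cdot\nabla d+\ell+m\hat\cH$, which equals $\cG$ on $\Sigma$ by \eqref{i1}. Let $\delta_1$ be such that Proposition~\ref{pr:c} holds for the three fields, and denote by $\omega_i$ the corresponding functions. If $\cR\le\delta_1$ and $\mu\in H^2(\Omega)$, then $u\in H^4_{\rm loc}(\Omega)$, and we define the corrected first variations
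$$
\cI_i:=\int L\mu\ (X_i\cdot\nabla u+2\omega_i)\,,\qquad i=0,1,2\,.
$$

\begin{lemma}\label{le:d1}
There are coefficients $g_i$ such that
\begin{equation}\label{d1}
\cI_i=\sigma\int_\Sigma\cG\,X_i\cdot\nabla d+\int g_i\Psi+O(\cR)\,.
\end{equation}
On a test family, with $\cG_s$ the gradient of $\cW$ at $\Sigma_s$,
\begin{equation}\label{d2}
\limsup_{\eps\to0}\Big|\cI_i-\sigma\int_{\Sigma_s}\cG_s\,X_i\cdot\nabla d_s\Big|=O(s^2)\,.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $i$. From
$$
L(X\cdot\nabla u)=\frac1\eps X\cdot\nabla\mu-2\dv(\sS\nabla u)+\nabla\dv X\cdot\nabla u
$$
we obtain
$$
\int L\mu\ X\cdot\nabla u=-\frac1{2\eps}\int\mu^2\dv X-2\int\mu\dv(\sS\nabla u)+\int\mu\,\nabla\dv X\cdot\nabla u\,.
$$
We insert $\mu^2=\hat\mu^2+2\eps\mu\,Y\cdot\nabla u-\eps^2(Y\cdot\nabla u)^2$ in the first integral, and $\mu=\hat\mu+\eps Y\cdot\nabla u$ in the second. Since $\sS$ is symmetric,
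$$
\eps\int Y\cdot\nabla u\ \dv(\sS\nabla u)=\eps\sum_{i,j,k}\int\Big(\frac12\partial_k(Y_k\sS_{ij})-\sS_{ik}\,\partial_kY_j\Big)\partial_iu\,\partial_ju
$$
is quadratic. Using also \eqref{b2}, we find a quadratic functional $\cQ$ such that
$$
\cI=\cQ-\frac1{2\eps}\int\hat\mu^2\dv X-2\Big(\int\hat\mu\dv(\sS\nabla u)-\int\mu\,L\omega\Big)\,.
$$
Proposition~\ref{pr:c} and Lemma~\ref{le:b2} give \eqref{d1}, except for the value of the constant term. This value follows from \eqref{d2} with $s=0$.

To prove \eqref{d2}, let $u=u_s$ and $k:=(\Delta d_s)^2-2|\nabla^2d_s|^2$. Near $\Sigma_s$ we have $\nabla d_s\cdot\nabla\Delta d_s=-|\nabla^2d_s|^2$. Hence, up to exponentially small terms,
$$
L\mu=q'\Big(\frac{d_s}\eps\Big)\Delta^2d_s+\frac k\eps\,q''\Big(\frac{d_s}\eps\Big)\,.
$$
In particular $|L\mu|\le C/\eps$, so $\int\omega L\mu=O(\cR)$ by \eqref{c2}. One integration by parts gives
$$
\lim_{\eps\to0}\int L\mu\ X\cdot\nabla u_s=\sigma\int_{\Sigma_s}\Big[\Big(\Delta^2d_s-\frac{\dv(k\nabla d_s)}2\Big)X\cdot\nabla d_s-\frac k2\,\sS\nabla d_s\cdot\nabla d_s\Big]\,.
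$$
On $\Sigma_s$ we have $\Delta=\Delta_{\Sigma_s}+\Delta d_s\,\partial+\partial^2$, where $\partial:=\nabla d_s\cdot\nabla$. It follows that
$$
\Delta^2d_s-\frac12\dv(k\nabla d_s)=\Delta_{\Sigma_s}\Delta d_s+|\nabla^2d_s|^2\Delta d_s-\frac12(\Delta d_s)^3=\cG_s\,.
$$
Finally, $\sS\nabla d_s\cdot\nabla d_s=\sS\nabla(d_s-d)\cdot\nabla(d_s-d)=O(s^2)$ because $X$ is adapted.
\end{proof}

We next show that $\cF$ and $\cE$ are almost invariant under transport by $X_0$. For a coefficient $g$, put $g^\bullet:=\partial_tg+\dv(gX_0)$, and define
\begin{align*}
\cF^\bullet&:=-\int\mu\,X_0\cdot\nabla u-\sigma\frac d{dt}|\Sigma|-\int\hat\cH^\bullet\,\Psi\,,\\
\cE^\bullet&:=-\cI_0-\sigma\frac d{dt}\cW(\Sigma)-\int\hat\cG^\bullet\,\Psi\,.
\end{align*}

\begin{lemma}\label{le:d2}
If $\cR\le\delta_1$ and $\mu\in H^2(\Omega)$, then $|\cF^\bullet|+|\cE^\bullet|\le C\cR$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{le:b2} and~\ref{le:d1}, both quantities have the form $g_0+\int g\Psi+O(\cR)$. In view of Lemma~\ref{le:b3}, it suffices to show that they are $O(s^2)$ on a test family as $\eps\to0$. Let $D_s^\tau$ be the image of $D_s$ under the flow of $X_0$ from time $t$ to time $\tau$, and set
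$$
\beta(\tau,s):=\cW(\partial D^\tau_s)-\cW(\Sigma(\tau))-\int_{D_s^\tau}\hat\cG(\tau)+\int_{D(\tau)}\hat\cG(\tau)\,.
$$
This function is smooth. Since $D_0^\tau=D(\tau)$ and $\hat\cG=\cG$ on $\Sigma(\tau)$, we have $\beta(\tau,0)=\partial_s\beta(\tau,0)=0$ for all $\tau$. Hence $\partial_\tau\beta(t,s)=O(s^2)$. On the other hand, \eqref{d2} and the transport theorem give $\limsup_{\eps\to0}|\cE^\bullet-\sigma\partial_\tau\beta(t,s)|=O(s^2)$. The argument for $\cF^\bullet$ is the same, with the area in place of $\cW$ and $\hat\cH$ in place of $\hat\cG$.
\end{proof}

Now let $(v,A,B)$ be a solution, and evaluate all functionals at $u=v(t)$. For $\varphi\in H^2_N(\Omega)$ we have $\langle\partial_t\mu,\varphi\rangle=\eps\int\partial_tv\,L\varphi$. Thus $\partial_t\mu\in L^2(0,T;H^2_N(\Omega)')$ by \eqref{pf3}. Consequently $\mu\in C([0,T];L^2(\Omega))$, the relative energy $\cR$ is continuous, and $F_\eps$ and $E_\eps$ are absolutely continuous in time, with derivatives $\int\mu\,\partial_tv$ and $\int L\mu\,\partial_tv$. We set
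$$
\dot v:=\partial_tv+X_0\cdot\nabla v\,,\qquad \cD:=\eps\|\dot v\|_2^2\,.
$$

\begin{lemma}\label{le:d3}
There is $\delta_2\in(0,\delta_1]$ such that, for a.e.\ $t$ with $\cR\le\delta_2$,
$$
\Big|A-\frac{\sigma\ell}2\Big|+|B-m|\le C\big(\sqrt\cR+\sqrt\cD\big)\,,\qquad \Big|\int\omega_0\,L\mu\Big|\le C\cR\,\big(1+\sqrt\cD\big)\,.
$$
\end{lemma}

\begin{proof}
For $i=1,2$, we test \eqref{pf1} with $\varphi_i:=X_i\cdot\nabla v+2\omega_i$. By \eqref{c2}, \eqref{d1}, and Lemma~\ref{le:b2},
\begin{align*}
A\int\varphi_i+B\int\mu\varphi_i&=\eps\int\dot v\,\varphi_i-\eps\int\varphi_i\,X_0\cdot\nabla v+\cI_i\\
&=\sigma\int_\Sigma(\cV+\cG)f_i+O\big(\sqrt\cR+\sqrt\cD\big)\,,
\end{align*}
and $\cV+\cG=\ell+m\cH$. By \eqref{b7} and \eqref{c2},
\begin{equation}\label{d3}
\int\varphi_i=2\int_\Sigma f_i+O(\sqrt\cR)\,,\qquad \int\mu\varphi_i=\sigma\int_\Sigma\cH f_i+O(\sqrt\cR)\,.
\end{equation}
Hence $(2A-\sigma\ell,\sigma(B-m))$ solves a linear system with right-hand side $O(\sqrt\cR+\sqrt\cD)$. Its matrix is within $O(\sqrt\cR)$ of the Gram matrix of $(1,\cH)$ in $L^2(\Sigma)$, which is uniformly invertible by \eqref{a0}. This proves the first estimate. If only one constraint is imposed, we use only the corresponding index $i$. The Gram matrix is then $|\Sigma|$ or $\int_\Sigma\cH^2$, which is always positive.

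Using \eqref{pf1} once more, together with \eqref{b5} and \eqref{c2}, we get
$$
\Big|\int\omega_0L\mu\Big|\le\|\omega_0\|_2\,\|\eps\partial_tv-B\mu\|_2+|A|\,\|\omega_0\|_1\le C\eps\sqrt\cR\,\big(1+\sqrt\cD\big)\,.
$$
Since $\eps\le\sqrt\cR$, the second estimate follows.
\end{proof}

\begin{proof}[Proof of \eqref{a3} and \eqref{a4} for a given solution]
Consider the times at which $\cR\le\delta_2$. Since $X_0$ transports $\chi$, every coefficient $g$ satisfies $\frac d{dt}\int g\Psi=\int gh_+\dot v+\int g^\bullet\Psi$. Hence, by \eqref{b3} and \eqref{b8},
\begin{align}
\frac{d\cF}{dt}&=\cF^\bullet+\int(\mu-\hat\cH h_+)\,\dot v\,,\label{d4}\\
\frac{d\cE}{dt}&=\cE^\bullet+2\int\omega_0L\mu+\int(L\mu-\hat\cG h_+)\,\dot v\,.\label{d5}
\end{align}
By \eqref{pf1} and the choice of $\hat\cG$,
\begin{multline}\label{d6}
L\mu-\hat\cG h_+=-\eps\dot v+X_0\cdot P+m(\mu-\hat\cH h_+)\\
+\Big(A-\frac{\sigma\ell}2\Big)+(B-m)\mu+\ell\Big(\frac\sigma2-h_+\Big)\,.
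\end{multline}
We multiply \eqref{d6} by $\dot v$ and integrate. The first term gives $-\cD$. The second and the third give $O(\sqrt{\cR\cD})$ by Lemma~\ref{le:b1}. For the fourth and the fifth we use the constraints of both flows: by \eqref{pf2}, \eqref{b7}, and $\int_\Sigma\cV=\int_\Sigma\cH\cV=0$,
$$
\int\dot v=\int X_0\cdot\nabla v=O(\sqrt\cR)\,,\qquad \int\mu\,\dot v=\int\mu\,X_0\cdot\nabla v=O(\sqrt\cR)\,.
$$
By Lemma~\ref{le:d3}, these two terms give $O(\cR+\sqrt{\cR\cD})$. If a constraint is absent, so is the corresponding term. For the last term, put $\cK:=\ell\int(\sigma v/2-\psi(v))$. By \eqref{b6}, $|\cK|\le C(\eps^2+\eps\cR)$ and
$$
\ell\int\Big(\frac\sigma2-h_+\Big)\dot v=\frac{d\cK}{dt}-\int\ell^\bullet\Big(\frac\sigma2v-\psi(v)\Big)=\frac{d\cK}{dt}+O(\cR)\,.
$$
Inserting these estimates and Lemmas~\ref{le:d2} and~\ref{le:d3} in \eqref{d4} and \eqref{d5}, we arrive at
$$
\Big|\frac{d\cF}{dt}\Big|+\Big|\frac d{dt}(\cE-\cK)+\cD\Big|\le C\big(\cR+\sqrt{\cR\cD}\big)\,.
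$$

Let $\mathcal L:=\cE-\cK+\Lambda(\cF+\eps^2)$. Recall that $\eps^2\le\delta_2$. By Lemma~\ref{le:b4}, after decreasing $\delta_2$, we can fix $\Lambda$ so large that $\cR/4\le\mathcal L\le C\cR$. Young's inequality then gives
$$
\frac{d\mathcal L}{dt}+\frac\cD2\le C\mathcal L\,.
$$
By the Gronwall lemma, $\cR(t)+\int_0^t\cD\le C_1\cR_0$ as long as $\cR\le\delta_2$ on $[0,t]$, for some $C_1\ge1$. We choose $\delta:=\delta_2/(4C_1)$. Since $\cR$ is continuous, the estimate holds on all of $[0,T]$ whenever $\cR_0\le2\delta$. With Lemma~\ref{le:d3}, this is \eqref{a3}. Finally, \eqref{a4} follows from \eqref{a3}, Lemmas~\ref{le:b1} and~\ref{le:b4}, and \eqref{c1}.
\end{proof}

\section{Existence and convergence}\label{sec:conv}

\begin{proof}[End of the proof of Theorem~\ref{th:2}]
It remains to prove existence and uniqueness for fixed $\eps$. Let $\mathcal A$ be the affine space of functions in $H^1(\Omega)$ with the same integral as $v_0$. We use \cite[Theorem~1.1]{CL12}, with the parameter $a$ of that paper equal to $2/\eps^2$. It provides a global solution to \eqref{pf1}--\eqref{pf3} for each initial condition in $\mathcal A\cap H^2_N(\Omega)$ at which the value of $F_\eps$ is not a critical value of $F_\eps|_{\mathcal A}$.

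The functional $F_\eps|_{\mathcal A}$ is smooth, and its Hessian is a compact perturbation of an isomorphism. By the Lyapunov--Schmidt reduction, Sard's theorem, and separability, its critical values form a null set. On each line through $v_0$, $F_\eps$ is a non-constant polynomial. We can therefore find admissible initial conditions $v_0^k\to v_0$ in $H^2_N(\Omega)$, with relative energy at most $2\delta$.

By Section~\ref{sec:stab}, the corresponding solutions $v^k$ are bounded in $H^1(0,T;L^2)$ and in $L^\infty(0,T;H^2_N)$, and $A^k$, $B^k$ are bounded in $L^2(0,T)$. By \eqref{pf1}, $\mu^k$ is then bounded in $L^2(0,T;H^2_N)$. Along a subsequence, all these functions converge weakly, $v^k$ converges strongly in $C([0,T];H^1(\Omega)\cap C(\overline\Omega))$, and $\mu^k$ converges strongly in $C([0,T];H^1(\Omega)')$. This is enough to pass to the limit in \eqref{pf1} and \eqref{pf2}, including in the product $B^k\mu^k$.

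Every solution with initial condition $v_0$ satisfies $\cR\le\delta_2$ on $[0,T]$. The matrix in \eqref{d3} is thus invertible at all times, so $\mu(t)$ is never constant in space. By continuity, the $L^2$-distance from $\mu(t)$ to the constants has a positive lower bound. This bound and the regularity \eqref{pf3} are the only properties used in the uniqueness proof of \cite[Section~5]{CL12}, which therefore applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
By \eqref{a1}, \eqref{b3}, and \eqref{b8}, both $\cF$ and $\cE$ tend to zero at $t=0$. Lemma~\ref{le:b4}, which needs no smallness assumption, gives $\cB\le4|\cE|+C(\cF+\eps^2)$. Hence $\cR_0\to0$, and Theorem~\ref{th:2} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:3}]
Under these assumptions, Rupp, Scharrer and Schlierf \cite{RSS24} proved that the solution to \eqref{i1} exists for all times, remains embedded, and converges smoothly after reparametrization as $t\to\infty$. In particular it stays in a fixed ball. Condition \eqref{a0} holds because $I<1$.
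\end{proof}

\begin{remark}\label{re:opt}
If $\cR$ is small, Lemma~\ref{le:b2} and \eqref{b4} give $\int h_+^2\ge c\eps$. Since $h_+^2\le2|u-\chi|$, we have $\|v(t)-\chi(t)\|_1\ge c\eps$ for all $t$. The rate $O(\eps)$ in $L^1$ thus cannot be improved by any choice of the initial data in Theorem~\ref{th:1}.
\end{remark}

\end{document}
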